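\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}

\title[]{Discrete Bethe-Sommerfeld conjecture for an arbitrary periodic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the discrete Bethe-Sommerfeld theorem from the free Laplacian to every periodic Schr\"odinger operator on $\Z^d$, $d\geq 2$, with no restriction on the size of its potential. A perturbation of any larger period, polynomially small in that period, can open gaps inside the bands only near an explicit finite set of energies. If the original periods are coprime, at most one such gap opens, and none opens when one of the new periods is odd. Without coprimality two such gaps can open. We also show that the spectrum is stable, away from finitely many energies, under small perturbations that have only a single period.
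\end{abstract}

\maketitle

\section{Introduction}
According to the Bethe-Sommerfeld conjecture, a periodic operator $-\Delta+V$ on $\R^d$, $d\geq2$, has finitely many spectral gaps. After results in low dimensions such as \cite{DT,S85}, this was established for smooth potentials in all dimensions by Parnovski \cite{P}.

The discrete problem concerns the operators
\begin{align*}
(H_Vu)(n)=\sum_{|n'-n|=1}u(n')+V(n)u(n)
\end{align*}
on $\ell^2(\Z^d)$, where $|n|=\sum_j|n_j|$. Throughout, $d\geq 2$, potentials are real, and $\Sigma(H)$ is the spectrum of $H$. A \emph{lattice} is a subgroup $\Lambda\subset\Z^d$ of finite index $Q_\Lambda$. It is \emph{even} if $|n|$ is even for all $n\in\Lambda$. Thus $q_1\Z\times\dots\times q_d\Z$ is even exactly when all $q_j$ are even.

Han and Jitomirskaya \cite{HJ} proved that a sufficiently small potential with given periods produces at most two spectral intervals, and only one if some period is odd. For $d=2$ this is due to Embree and Fillman \cite{EF}, and for two coprime periods to Kr\"uger \cite{Kru}. Filonov and Kachkovskiy \cite{FK} obtained a single interval for every lattice that is not even, and Fillman and Han \cite{FH} treated other planar graphs. These are theorems about perturbations of the free Laplacian. For a non-zero background, Kr\"uger \cite[Section 7]{Kru} showed that if $d=2$, $p$ and $q$ are coprime, and all adjacent bands of a $(p^t,q^t)$-periodic operator overlap, then they also overlap for the periods $(p^s,q^s)$, $s\geq t$.

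Here we replace the free Laplacian by $H_V$, where $V$ has arbitrary size and is periodic with respect to an arbitrary lattice $\Gamma$. This operator has $Q=Q_\Gamma$ bands. Let $\cO_\Gamma$ be the union of their interiors, and let $\nu\leq Q$ be the number of components of $\cO_\Gamma$. For $\sigma\in\{\pm1\}^d$ and $a\in\Z$, let $V_{\sigma,a}$ be the mean of $V$ over the hyperplane $\{n:\sigma\cdot n=a\}$, and put
\begin{align*}
M_\sigma=\{V_{\sigma,a}:a\in\Z\},\qquad M(V)=\bigcap_{\sigma}M_\sigma .
\end{align*}
Define $m_\sigma\geq1$ by $\sigma\cdot\Gamma=m_\sigma\Z$, and let $m=\min_\sigma m_\sigma$. Since $V_{\sigma,a}$ depends only on $a$ modulo $m_\sigma$, we have $\#M(V)\leq m$. For $\Gamma=p_1\Z\times\dots\times p_d\Z$, the number $m$ is $\gcd(p_1,\dots,p_d)$. Finally, let $\Gamma_\circ$ be the lattice generated by those vectors of $\Gamma$ which are orthogonal to at least one $\sigma$.

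\begin{thm}\label{main}
Let $V$ be $\Gamma$-periodic. There are $c,\kappa>0$, depending only on $V$ and $\Gamma$, such that the following holds for every lattice $\Lambda\subset\Gamma$ and every $\Lambda$-periodic $W$ with $\|W\|_\infty\leq cQ_\Lambda^{-\kappa}$.
\begin{enumerate}
\item $\Sigma(H_{V+W})$ consists of at most $\nu+\#M(V)\leq Q+m$ intervals. It contains every $E$ such that $[E-\|W\|_\infty,E+\|W\|_\infty]\subset\cO_\Gamma\setminus M(V)$.
\item If $m=1$ and $\Lambda$ is not even, or if $\Lambda+\Gamma_\circ=\Gamma$, then (1) holds with $M(V)$ replaced by the empty set. In particular, there are at most $\nu\leq Q$ intervals.
\end{enumerate}
\end{thm}

For $V=0$ and $\Gamma=\Z^d$ we have $Q=\nu=m=1$, and we recover the theorems of \cite{HJ,FK} quoted above. If $V$ has coprime periods, the only energy inside a band where a gap can open is the mean of $V$, and this requires all periods of $W$ to be even.

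The bound $Q$ is attained for every $\Gamma$. For every $\Gamma$ of odd index, $Q+1$ intervals occur with each even $\Lambda\subset\Gamma$ and arbitrarily small $W$. One might expect $Q+1$ to be a universal bound, but it is not: for $\Gamma=2\Z^2$ there can be $Q+m=6$ intervals. These examples are given in Section \ref{exsec}. We do not know whether $Q+m$ is attained for other lattices with $m>1$, and we do not compute $\kappa$.

Our second theorem allows perturbations that are periodic in one direction only.

\begin{thm}\label{one}
Let $V$ be periodic and $\gamma\in\Z^d\setminus\{0\}$. There is a finite set $X_\gamma$ with the following property. For every compact $K\subset\Sigma(H_V)\setminus X_\gamma$ there is $c>0$ such that $K\subset\Sigma(H_{V+W})$ whenever $W(\cdot+\gamma)=W$ and $\|W\|_\infty\leq c$.
\end{thm}

Unlike $M(V)$, the set $X_\gamma$ is not explicit. We also obtain limit-periodic operators with finitely many gaps near every periodic one. For $d=2$ and $V=0$, compare \cite[Theorem 7.1]{Kru} and \cite[Corollary 1.2]{EF}.

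\begin{cor}\label{lp}
Let $V$ be $\Gamma$-periodic and let $\Gamma\supset\Lambda_1\supset\Lambda_2\supset\cdots$ be lattices. There is a summable sequence $\delta_j>0$ such that, if $W_j$ is $\Lambda_j$-periodic and $\|W_j\|_\infty\leq\delta_j$ for all $j$, then $\Sigma(H_{V+\sum W_j})$ consists of at most $\nu+\#M(V)$ intervals.
\end{cor}

As in the works above, Theorem \ref{main} is proved through band overlaps. Regarded as a $\Lambda$-periodic operator, $H_V$ has bands $F^1_\Lambda,\dots,F^{Q_\Lambda}_\Lambda$, which we list in increasing order. Set
\begin{align*}
\cO_\Lambda=\bigcup_k\mathrm{int}(F^k_\Lambda),\qquad o^k_\Lambda=\max F^k_\Lambda-\min F^{k+1}_\Lambda .
\end{align*}
The four key lemmas below hold for every lattice $\Lambda\subset\Gamma$.

\begin{lemma}\label{means}
$\cO_\Gamma\setminus M(V)\subset\cO_\Lambda$.
\end{lemma}

\begin{lemma}\label{odd}
If $m=1$ and $\Lambda$ is not even, then $\cO_\Lambda=\cO_\Gamma$.
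\end{lemma}

\begin{lemma}\label{stab}
$\cO_\Lambda=\cO_{\Lambda+\Gamma_\circ}$.
\end{lemma}

\begin{lemma}\label{poly}
There are $c,\kappa>0$, depending only on $V$ and $\Gamma$, such that $o^k_\Lambda>0$ implies $o^k_\Lambda\geq cQ_\Lambda^{-\kappa}$.
\end{lemma}

Lemma \ref{stab} says that the single lattice $\Gamma_\circ$ detects every failure of overlap that occurs for any larger period. For $\Gamma=\Z^d$, it is the period lattice of the checkerboard potential.

We prove these lemmas in Sections \ref{meanssec}--\ref{polysec}, and Theorem \ref{one} in Section \ref{onesec}. An energy can drop out of $\cO_\Lambda$ only if the jumps of the eigenvalue counting function across the Fermi surface are cancelled by jumps across translates of that surface. This observation, and a parity argument, were used for $V=0$ in \cite{FK}. For general $V$ there is no formula for the real Fermi surface, so we identify the possible translations from the complex Fermi variety near infinity. The study of Fermi varieties at infinity comes from the work on their irreducibility for coprime periods \cite{GKT,L1}, where the mean of $V$ also appears as an exceptional energy; see \cite{Kru,FK,L2} for related uses. We do not need any irreducibility theorem.

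\section{Preliminaries}

\subsection{The counting function}
Let $\T$ be the unit circle in $\C$, and let $b_1,\dots,b_d$ be the standard basis of $\Z^d$. Points of $(\C^*)^d$ are multiplied coordinatewise, and $w^n=\prod_jw_j^{n_j}$. For a lattice $\Lambda$, let $\Lambda^\perp=\{t\in\T^d:t^n=1\text{ for all }n\in\Lambda\}$. We write
\begin{align*}
G=\Gamma^\perp,\qquad T=\Gamma_\circ^\perp .
\end{align*}
Let $S_ju(n)=u(n+b_j)$. For $\Lambda\subset\Gamma$ and $w\in(\C^*)^d$, the Floquet matrix is
\begin{align}\label{floquet}
H_\Lambda(w)=\sum_{j=1}^d(w_jS_j+w_j^{-1}S_j^{-1})+V\qquad\text{on }\ell^2(\Z^d/\Lambda).
\end{align}
The sum over $j$ is diagonal in the orthogonal basis $e_\rho(n)=\rho^n$, $\rho\in\Lambda^\perp$. Its entries are $h(\rho w)$, where $h(w)=\sum_j(w_j+w_j^{-1})$. For $w\in\T^d$ the eigenvalues $E^1_\Lambda(w)\leq E^2_\Lambda(w)\leq\cdots$ of $H_\Lambda(w)$ are real and Lipschitz, and $F^k_\Lambda$ is the range of $E^k_\Lambda$. Put
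\begin{align*}
P_\Lambda(w,E)=\det(H_\Lambda(w)-E),\qquad N_\Lambda(w,E)=\#\{k:E^k_\Lambda(w)<E\}.
\end{align*}
We abbreviate $P=P_\Gamma$, and omit $E$ when it is fixed. Both functions are invariant under $w\mapsto tw$, $t\in\Lambda^\perp$. If $\Lambda\subset\Gamma'\subset\Gamma$, then $H_\Lambda(w)$ is equivalent to the direct sum of the $H_{\Gamma'}(tw)$ over $t\in\Lambda^\perp/\Gamma'^\perp$. Hence
\begin{align}\label{fold}
P_\Lambda(w)=\prod_{t\in\Lambda^\perp/\Gamma'^\perp}P_{\Gamma'}(tw),\qquad
N_\Lambda(w)=\sum_{t\in\Lambda^\perp/\Gamma'^\perp}N_{\Gamma'}(tw).
\end{align}

The Laurent polynomial $P_\Lambda$ contains only monomials $w^n$ with $|n|\leq Q_\Lambda$, and the coefficients of $w_j^{\pm Q_\Lambda}$ have modulus one. So its zero set in $\T^d$ has measure zero, and no band is a point. Off this zero set, $N_\Lambda$ is locally constant and $P_\Lambda$ has the sign $(-1)^{N_\Lambda}$. By continuity of the eigenvalues,
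\begin{align}\label{crit}
E\in\cO_\Lambda\iff N_\Lambda(\cdot,E)\text{ is not almost everywhere constant.}
\end{align}
In particular, \eqref{fold} gives $\cO_\Lambda\subset\cO_{\Gamma'}$. Both sets are dense in $\Sigma(H_V)$. The components of $\cO_\Lambda$ correspond to the maximal runs of consecutive bands with positive overlaps.

For $\Phi:\T^d\to\Z$, let $J(\Phi)$ be the set of points that have no neighborhood on which $\Phi$ is a.e.\ constant. Call a subset of $\T^d$ \emph{thin} if it lies in a real algebraic set of dimension at most $d-2$. The common zeros in $\T^d$ of two coprime Laurent polynomials form a thin set, because $\T^d$ is totally real. Removing a closed thin set does not disconnect a ball. Therefore
\begin{align}\label{thin}
\text{if $Z$ is closed and $J(\Phi)\setminus Z$ is thin, then $J(\Phi)\subset Z$.}
\end{align}

\subsection{Factors of the determinant}
Divisibility refers to the ring of complex Laurent polynomials in $w$. We write $f\sim g$ if $f/g$ is a non-zero multiple of a monomial. For $\sigma\in\{\pm1\}^d$ let
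\begin{align*}
[s]_\sigma=(s^{\sigma_1},\dots,s^{\sigma_d}),\qquad D_\sigma=\{[s]_\sigma:s\in\C^*\},\qquad L_\sigma(w)=\sum_jw_j^{\sigma_j}.
\end{align*}
The polynomial $L_\sigma$ is irreducible, and $L_\sigma(t\,\cdot)\sim L_\sigma$ if and only if $t\in D_\sigma$. Also $[s]_\sigma\in G$ if and only if $s^{m_\sigma}=1$.

Let $\init_\sigma f$ be the sum of those terms of $f$ whose exponent $n$ maximizes $\sigma\cdot n$. This operation is multiplicative. Since $h([s]_\sigma w)=sL_\sigma(w)+s^{-1}L_{-\sigma}(w)$, we have
\begin{align}\label{face}
\init_\sigma P(w)=\prod_{\rho\in G}L_\sigma(\rho w).
\end{align}
We say that $f$ \emph{reaches} $\sigma$ if $\init_\sigma f$ has more than one term. For a factor $f$ of $P$, this means that $L_\sigma(\rho\,\cdot)$ divides $\init_\sigma f$ for some $\rho\in G$.

\begin{lemma}\label{newton}
Let $f$ be an irreducible factor of $P$. Either $f$ reaches every $\sigma$, or $d=2$ and $f\sim L_\sigma(\rho\,\cdot)$ for some $\sigma$ and some $\rho\in G$.
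\end{lemma}

\begin{proof}
The Newton polytope of $P$ is the cross-polytope with vertices $\pm Qb_j$, whose facets have the normals $\sigma$. The Newton polytope of $f$ is a Minkowski summand of it and is not a point. If $d\geq3$, all two-dimensional faces of the cross-polytope are triangles. Every summand of such a polytope is homothetic to it \cite{Sh}, so $f$ reaches every $\sigma$.

If $d=2$, the summand is a rectangle with normals $(\pm1,\pm1)$, or a segment orthogonal to some $\sigma$. In the first case $f$ reaches every $\sigma$. In the second, $f=\init_\sigma f$ divides \eqref{face}.
\end{proof}

\begin{lemma}\label{carrier}
Let $E\in\cO_\Gamma$. For every $\sigma$ there is an irreducible factor $f$ of $P$ which reaches $\sigma$ and for which $J(N_\Gamma)\cap\{f=0\}$ is not thin.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{thin}, $J(N_\Gamma)$ lies in the zero set of the irreducible factors that do not reach $\sigma$. If $d\geq3$ there are no such factors, so $N_\Gamma$ is a.e.\ constant, contrary to \eqref{crit}. If $d=2$, they have the form $L_{\sigma'}(\rho\,\cdot)$ with $\sigma'\perp\sigma$. Thus $J(N_\Gamma)$ lies in the union of the circles $\{(\rho w)^\sigma=-1\}$, $\rho\in G$. The complement of this union consists of annuli, which $G$ permutes transitively. Since $N_\Gamma$ is $G$-invariant, it is again a.e.\ constant.
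\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{lp}}

Take the constant of Lemma \ref{poly} divided by three. By the min-max principle, $W$ moves each endpoint of each $F^k_\Lambda$ by at most $\|W\|_\infty$, so positive overlaps stay positive. The bands that make up a component $(a,b)$ of $\cO_\Lambda$ therefore still form one interval, and it contains $[a+\|W\|_\infty,b-\|W\|_\infty]$.

By Lemma \ref{means}, $\cO_\Lambda$ is obtained from $\cO_\Gamma$ by deleting some points of $M(V)$. This proves (1). Under either hypothesis of (2), Lemma \ref{odd} or Lemma \ref{stab} shows that no point is deleted. \qed

\medskip
For the corollary we use the compactness scheme of \cite{Kru}. For a $\Lambda$-periodic potential $U$, let $\nu_\Lambda(U)$ be the number of components of the corresponding set $\cO_\Lambda$. It is upper semicontinuous in $U$, and it does not decrease when $\Lambda$ is replaced by a sublattice. Let $\nu^*(U)$ be its supremum over all period lattices of $U$. Lemma \ref{means} gives $\nu^*(V)\leq\nu+\#M(V)$.

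If $U$ is $\Lambda_j$-periodic, Lemma \ref{stab} shows that the supremum is attained at $(\Lambda_j)_\circ$, which does not depend on $U$. Hence the condition $\nu^*(U)\leq\nu^*(V)$ is open in the space of $\Lambda_j$-periodic potentials. Suppose it holds on the compact set of all $V+W_1+\dots+W_{j-1}$ with $\|W_i\|_\infty\leq\delta_i$. Then we can choose $\delta_j\in(0,2^{-j})$ so that it also holds after adding $W_j$. All partial sums thus have at most $\nu^*(V)$ spectral intervals, and this bound passes to the Hausdorff limit of their spectra. \qed

\section{Proof of Lemma \ref{means}}\label{meanssec}

We first find the translations that can move a component of $\{P=0\}$ into $\{P=0\}$.

\begin{lemma}\label{transl}
Let $t\in\T^d$. Suppose that $f$ reaches $\sigma$ and divides both $P$ and $P(t\,\cdot)$. Then $t\in GD_\sigma$. If moreover $E\notin M_\sigma$, then $t\in G$.
\end{lemma}

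\begin{proof}
Since $P$ is $G$-invariant, we may translate $f$ by an element of $G$ and assume that $L_\sigma$ divides $\init_\sigma f$. By \eqref{face}, $L_\sigma\sim L_\sigma(\rho t\,\cdot)$ for some $\rho\in G$, which is the first assertion. For the second we may assume $t=[r]_\sigma$. Choose $x\in(\C^*)^d$ with $L_\sigma(x)=0$ and $L_\sigma(\rho x)\neq0$ for all $\rho\in G\setminus D_\sigma$. This is possible because $L_\sigma$ is irreducible and divides none of these $L_\sigma(\rho\,\cdot)$.

\smallskip
\emph{Step 1.} We claim that if $|s_i|\to\infty$, $x_i\to x$ and $P([s_i]_\sigma x_i)=0$, then
\begin{align}\label{asym}
\big(s_iL_\sigma(x_i)\big)^{m_\sigma}\longrightarrow\prod_{a=1}^{m_\sigma}(E-V_{\sigma,a}).
\end{align}
Let $\mathcal K$ be the span of the $e_\rho$ with $\rho\in G\cap D_\sigma$. It consists of the functions of $a=\sigma\cdot n$ modulo $m_\sigma$. On $\mathcal K$ every $S_j^{\sigma_j}$ acts as the cyclic shift $S$ in the variable $a$, and the compression of $V$ to $\mathcal K$ is $\mathrm{diag}(V_{\sigma,a})$. For $\rho\in G\setminus D_\sigma$ and large $i$ we have $|h(\rho[s_i]_\sigma x_i)|\geq c|s_i|$. So the block of $H_\Gamma([s_i]_\sigma x_i)-E$ on $\mathcal K^\perp$ has an inverse of norm $O(|s_i|^{-1})$, while the off-diagonal blocks have norm at most $\|V\|_\infty$. The Schur complement on $\mathcal K$ is therefore singular and equals
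\begin{align*}
\zeta_iS+\mathrm{diag}(V_{\sigma,a}-E)+O(|s_i|^{-1}),\qquad \zeta_i=s_iL_\sigma(x_i).
\end{align*}
As $S$ is unitary, the $\zeta_i$ are bounded. Now \eqref{asym} follows from the identity $\det(\zeta S+\mathrm{diag}(y_a))=\prod_ay_a-(-\zeta)^{m_\sigma}$.

\smallskip
\emph{Step 2.} Take any $s_i\to\infty$. For a suitable integer $k$, the functions $s_i^{-k}f([s_i]_\sigma w)$ converge to $\init_\sigma f(w)$ locally uniformly. The limit vanishes at $x$, so Hurwitz's theorem gives $x_i\to x$ with $f([s_i]_\sigma x_i)=0$ for large $i$. Then $P$ vanishes both at $[s_i]_\sigma x_i$ and at $[rs_i]_\sigma x_i$. Apply \eqref{asym} to both sequences. If $E\notin M_\sigma$, the common limit is not zero, and hence $r^{m_\sigma}=1$. This means $t\in G$.
\end{proof}

Now let $E\in\cO_\Gamma\setminus M(V)$. Pick $\sigma$ with $E\notin M_\sigma$, and take $f$ from Lemma \ref{carrier}. By Lemma \ref{transl}, $f$ is coprime to $P(t\,\cdot)$ for all $t\in\Lambda^\perp\setminus G$. So there is $x\in J(N_\Gamma)$ at which none of these $P(t\,\cdot)$ vanishes. By \eqref{fold}, $N_\Lambda-N_\Gamma$ is constant near $x$. Thus $x\in J(N_\Lambda)$, and $E\in\cO_\Lambda$. \qed

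\section{Proof of Lemma \ref{odd}}

Let $E\in\cO_\Gamma$, pick $\sigma$ with $m_\sigma=1$, and take $f$ from Lemma \ref{carrier}. We show that $f$ has odd multiplicity in $P_\Lambda$.

Since $G\cap D_\sigma$ is trivial, the product \eqref{face} is square-free, and $G$ permutes its factors transitively. It follows that every irreducible factor of $P$ reaching $\sigma$ is simple and is $\sim f(\rho\,\cdot)$ for some $\rho\in G$. Let $A$ be the group $\{t\in\T^d:f(t\,\cdot)\sim f\}$. Then $f$ divides $P(t\,\cdot)$ exactly once if $t\in GA$, and does not divide it otherwise. By \eqref{fold}, the multiplicity $k$ of $f$ in $P_\Lambda$ is the order of $(\Lambda^\perp\cap GA)/G$. By Lemma \ref{transl}, this is a subgroup of
\begin{align*}
(\Lambda^\perp\cap GD_\sigma)/G\cong\Lambda^\perp\cap D_\sigma .
\end{align*}
The only element of order two in $D_\sigma$ is $(-1,\dots,-1)$. It is not in $\Lambda^\perp$, because $\Lambda$ is not even. So $k$ is odd.

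The zero set of $f$ in $\T^d$ is not thin. It therefore contains a point $x$ at which $df\neq0$ and no other irreducible factor of $P_\Lambda$ vanishes. The real function $P|_{\T^d}$ vanishes at $x$ with non-zero differential, so it changes sign there. The quotient $P_\Lambda/P^k$ is real, continuous and non-zero near $x$. Hence $P_\Lambda$ changes sign as well, and $N_\Lambda$ takes both even and odd values on open sets. By \eqref{crit}, $E\in\cO_\Lambda$. \qed

\section{Proof of Lemma \ref{stab}}\label{stabsec}

Put $\Gamma'=\Lambda+\Gamma_\circ$, so that $\Gamma'^\perp=\Lambda^\perp\cap T$. Fix $E$, and let $P^*$ be the product of those irreducible factors of $P_{\Gamma'}$ which reach every $\sigma$. If $t\in GD_\sigma$, then $t^n=1$ for all $n\in\Gamma$ orthogonal to $\sigma$. Hence $\bigcap_\sigma GD_\sigma\subset T$. Since $P_{\Gamma'}$ is a product of translates of $P$ by elements of $T$, Lemma \ref{transl} gives
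\begin{align}\label{coprime}
P^*\text{ and }P_{\Gamma'}(t\,\cdot)\text{ are coprime for every }t\in\T^d\setminus T.
\end{align}

For $d\geq3$ we have $P_{\Gamma'}\sim P^*$ by Lemma \ref{newton}, and we set $Z=\emptyset$. For $d=2$, let $\gamma_\pm=a_\pm(1,\pm1)$ generate $\Gamma\cap\Z(1,\pm1)$, so that $\Gamma_\circ=\Z\gamma_++\Z\gamma_-$. The remaining factors of $P_{\Gamma'}$ have the form $L_\sigma(\rho\,\cdot)$ with $\rho\in T$, and their zeros in $\T^d$ lie in
\begin{align*}
Z=\{w^{\gamma_+}=(-1)^{a_+}\}\cup\{w^{\gamma_-}=(-1)^{a_-}\}.
\end{align*}

Suppose that $N_\Lambda$ is a.e.\ constant. We must prove the same for $N_{\Gamma'}$. By \eqref{fold}, each point of $J(N_{\Gamma'})$ is a zero of $P_{\Gamma'}(t\,\cdot)$ for some $t\in\Lambda^\perp\setminus T$. If the point is outside $Z$, it is also a zero of $P^*$. So \eqref{coprime} and \eqref{thin} give $J(N_{\Gamma'})\subset Z$. This completes the proof for $d\geq3$.

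Let $d=2$. The map $w\mapsto(w^{\gamma_+},w^{\gamma_-})$ is a covering of $\T^2$ with kernel $T$. Thus $\T^2\setminus Z$ is the disjoint union of the translates $t\Pi$, $t\in T$, of one open parallelogram $\Pi$. On $t\Pi$, the function $N_{\Gamma'}$ is a.e.\ equal to a constant $A_t$. Its Fourier coefficients are
\begin{align*}
\widehat N_{\Gamma'}(n)=\widehat A(n)\,\widehat{1_\Pi}(n),\qquad \widehat A(n)=\sum_{t\in T}A_tt^{-n},
\end{align*}
and $\widehat A$ is $\Gamma_\circ$-periodic. Write $n=\alpha\gamma_++\beta\gamma_-$. Then $\widehat{1_\Pi}(n)$ is a non-zero multiple of $\int_0^1e^{-2\pi i\alpha x}dx\int_0^1e^{-2\pi i\beta y}dy$. For $n\in\Gamma$, the choice of $\gamma_\pm$ shows that $\alpha\in\Z$ if and only if $\beta\in\Z$. Therefore $\widehat{1_\Pi}$ vanishes on $\Gamma_\circ\setminus\{0\}$ and has no zeros on $\Gamma\setminus\Gamma_\circ$.

As $N_\Lambda$ is a.e.\ constant, \eqref{fold} shows that $\widehat N_{\Gamma'}$ vanishes on $\Lambda\setminus\{0\}$. So $\widehat A$ vanishes on $\Lambda\setminus\Gamma_\circ$, and by periodicity on $\Gamma'\setminus\Gamma_\circ$. Thus $\widehat N_{\Gamma'}$ vanishes on $\Gamma'\setminus\{0\}$. It also vanishes off $\Gamma'$, since $N_{\Gamma'}$ is $\Gamma'^\perp$-invariant. Hence $N_{\Gamma'}$ is a.e.\ constant. \qed

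\section{Proof of Lemma \ref{poly}}\label{polysec}

Write $q=Q_\Lambda$. The positive constants $c,C,\kappa,\alpha$ may change from line to line, but do not depend on $\Lambda$. We denote normalized Haar measure by $|\cdot|$, and the largest modulus of a coefficient of a Laurent polynomial $g$ by $\|g\|$. For non-zero $g$ of bounded degree,
\begin{align}\label{sublevel}
|\{w\in\T^d:|g(w)|\leq\epsilon\|g\|\}|\leq C\epsilon^\alpha .
\end{align}
In one variable this follows by factoring $g$, and in general by induction on the number of variables. We also use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $\phi,\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\psi$ vanishes wherever $\phi$ does, then $|\phi|\geq c|\psi|^\kappa$. The next lemma is elementary, and is proved in the appendix.

\begin{lemma}\label{isolate}
Let $B\subset\T^d$ be a product of open arcs, let $0<\epsilon<1$, and let $f,g_1,\dots,g_r$, $r\leq q$, be non-zero Laurent polynomials. Let $\Phi,\Psi:B\to\Z$ be locally constant off the zeros of $f$ and of $g_1\cdots g_r$, respectively. Assume that
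\begin{itemize}
\item $\Phi$ differs from each constant on a set of measure at least $\epsilon$;
\item for all $i$ and $l$ there are Laurent polynomials $A_{il},A'_{il}$ such that $R_{il}=A_{il}f+A'_{il}g_i$ does not depend on $w_l$ and $\|R_{il}\|\geq\epsilon$.
\end{itemize}
Then $\Phi+\Psi$ differs from each constant on a set of measure at least $c(\epsilon/q)^\kappa$. Here $c,\kappa$ depend only on $B$ and on a bound for the degrees and norms of $f,g_i,A_{il},A'_{il}$.
\end{lemma}

An arc may be a circle with one point removed, so $B$ may have full measure. The $R_{il}$ will be resultants, which were used for a related purpose in \cite{Kru}. Put
\begin{align*}
\dev_\Lambda(E)=\min_{j\in\Z}|\{w:N_\Lambda(w,E)\neq j\}|.
\end{align*}
Let $\cS$ be the finite set consisting of $\bigcup_\sigma M_\sigma$ and the endpoints of the bands $F^k_\Gamma$.

\smallskip
\emph{Step 1.} We show that
\begin{align}\label{step1}
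\dev_\Lambda(E)\geq c(\eta/q)^\kappa\qquad\text{for }E\in\Sigma(H_V),\quad \eta=\dist(E,\cS).
\end{align}
Let $R_l(E,t)$ be the resultant in $w_l$ of $w_l^QP(w,E)$ and $w_l^QP(tw,E)$. Both have degree $2Q$ in $w_l$, with leading and constant coefficients of modulus one. Every irreducible factor of $P$ reaches some $\sigma$. So by Lemma \ref{transl}, $R_l(E,t)$ is the zero polynomial only if $E\in\cS$ or $t\in G$. The \L ojasiewicz inequality on $\Sigma(H_V)\times\T^d$ gives
\begin{align*}
\|R_l(E,t)\|\geq c\,(\eta\dist(t,G))^\kappa .
\end{align*}
For $t\in\Lambda^\perp\setminus G$ we have $\dist(t,G)\geq c/q$. Moreover, $E$ lies in some $F^k_\Gamma$ at distance at least $\eta$ from its endpoints. As $E^k_\Gamma$ is Lipschitz, $\dev_\Gamma(E)\geq c\eta^d$. Now \eqref{step1} follows from Lemma \ref{isolate}, with $\Phi=N_\Gamma$, $\Psi=N_\Lambda-N_\Gamma$, $f=P$, and the polynomials $P(t\,\cdot)$, $t\in\Lambda^\perp\setminus G$, as the $g_i$.

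\smallskip
\emph{Step 2.} We show that
\begin{align}\label{step2}
\dev_\Lambda(E)\geq cq^{-\kappa}\qquad\text{for }E\in\cS\cap\cO_\Lambda .
\end{align}
We use $\Gamma'$, $P^*$ and $Z$ from Section \ref{stabsec}. Since $\Gamma_\circ\subset\Gamma'\subset\Gamma$, there are finitely many pairs $(E,\Gamma')$, and we may fix one.

Suppose first that $J(N_{\Gamma'})\not\subset Z$. Fix a product of arcs $B$ which is disjoint from $Z$ and meets $J(N_{\Gamma'})$. By \eqref{coprime} and the \L ojasiewicz inequality, the resultants of $P^*$ and $P_{\Gamma'}(t\,\cdot)$ in each variable, formed after clearing denominators, have norm at least $c\dist(t,T)^\kappa$. For $t\in\Lambda^\perp\setminus T$ we have $\dist(t,T)\geq c/q$. Lemma \ref{isolate} with $\Phi=N_{\Gamma'}$, $\Psi=N_\Lambda-N_{\Gamma'}$ and $f=P^*$ gives \eqref{step2}.

Suppose next that $J(N_{\Gamma'})\subset Z$. Since $E\in\cO_{\Gamma'}$, this forces $d=2$. By \eqref{fold}, $J(N_\Lambda)$ lies in $\{w^{2q\gamma_+}=1\}\cup\{w^{2q\gamma_-}=1\}$. The complement of this set consists of parallelograms of measure $cq^{-2}$. The function $N_\Lambda$ is a.e.\ constant on each of them, but not on $\T^2$. This gives \eqref{step2} again.

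\smallskip
\emph{Step 3.} Let $a=\min F^{k+1}_\Lambda<b=\max F^k_\Lambda$, and let $E\in\cS\cup\{a\}$. Put $\delta=|E-a|+b-a$. If $H_\Lambda(w)$ has no eigenvalue in $[E-\delta,E+\delta]\supset[a,b]$, then $N_\Lambda(w,E)=k$. If it has one, then $|P(tw,E)|\leq C\delta$ for some $t\in\Lambda^\perp$. Since $\|P\|\geq1$, \eqref{sublevel} yields
\begin{align}\label{step3}
|\{w:N_\Lambda(w,E)\neq k\}|\leq Cq\,(|E-a|+b-a)^\alpha .
\end{align}

For $E\in\cS$ the left side is at least $cq^{-\kappa}$. Indeed, if $E\in\cO_\Lambda$ this is \eqref{step2}. Otherwise $N_\Lambda(\cdot,E)$ is a.e.\ constant, and the constant is not $k$, as that would give $b\leq E\leq a$. Consequently $\dist(a,\cS)+b-a\geq cq^{-\kappa}$. So either $b-a\geq cq^{-\kappa}$, as desired, or $\dist(a,\cS)\geq cq^{-\kappa}$. In the second case, \eqref{step1} and \eqref{step3} at $E=a$ again give $b-a\geq cq^{-\kappa}$. \qed

\section{Proof of Theorem \ref{one}}\label{onesec}

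Let $V$ be $\Gamma$-periodic. Replacing $\gamma$ by a multiple, we may assume $\gamma\in\Gamma$. For $z\in\T$, let $C_z=\{w\in\T^d:w^\gamma=z\}$, with its translation-invariant probability measure $dw$. Define a probability measure $\mu_z$ on $\R$ by
\begin{align*}
\int\phi\,d\mu_z=\frac1Q\int_{C_z}\operatorname{Tr}\phi(H_\Gamma(w))\,dw,
\end{align*}
and set
\begin{align*}
X_\gamma=\{E\in\Sigma(H_V):\mu_z((-\infty,E))\leq\mu_{z'}((-\infty,E])\text{ for all }z,z'\in\T\}.
\end{align*}
To see that $X_\gamma$ is finite, we continue the density of $\mu_z$ analytically to $z=\infty$. A continuation of period integrals in a similar spirit appears in \cite{DK}. Let $\Omega=\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}$. The estimate needed at infinity is the following, and is proved in the appendix.

\begin{lemma}\label{finite}
Let $\cC$ be a closed semialgebraic subset of $(\C^*)^d\times\C$, of real dimension at most $d+1$, on which $E$ is bounded and $P(w,E)\neq0$. Then
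\begin{align*}
\int_{\cC}\Big|\frac{\partial_EP}{P}\,dE\wedge\Omega\Big|<\infty .
\end{align*}
\end{lemma}

\emph{Step 1. Energies outside $X_\gamma$ are stable.} For a bounded $U$ with period $\gamma$ and for $w\in\T^d$, let $A_U(w)$ be the operator \eqref{floquet} with potential $U$, now acting on $\ell^2(\Z^d/\Z\gamma)$. It is norm continuous in $w$. By the Floquet decomposition in the direction $\gamma$, its spectrum lies in $\Sigma(H_U)$.

Fix a translation-invariant mean on the abelian group $\Z^d/\Z\gamma$, and let $\tau(A)$ be the mean of the diagonal entries of $A$. This is a tracial state on the norm closure of the bounded finite-range operators. We need two properties. First,
\begin{align*}
\tau\big(\phi(A_V(w))\big)=\int\phi\,d\mu_{w^\gamma}
\end{align*}
for continuous $\phi$. Indeed, for powers both sides are the same sum over paths with displacement in $\Z\gamma$. Second, if $\phi\in C^1$ is non-increasing and $B\geq0$, then $\tau(\phi(A+B))\leq\tau(\phi(A))$. This follows from $\frac{d}{ds}\tau(\phi(A+sB))=\tau(\phi'(A+sB)B)$, which holds for polynomials and extends by approximation.

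Let $E\in\Sigma(H_V)\setminus X_\gamma$. There are $z,z'\in\T$ and $\epsilon>0$ with
\begin{align}\label{gain}
\mu_z((-\infty,E-2\epsilon])>\mu_{z'}((-\infty,E+2\epsilon]).
\end{align}
Suppose $\|W\|_\infty\leq\epsilon$ and some open subinterval of $(E-\epsilon,E+\epsilon)$ misses $\Sigma(H_{V+W})$. Take a non-increasing $\phi\in C^1$ equal to $1$ on the left of that subinterval and to $0$ on its right. The projections $\phi(A_{V+W}(w))$ are norm continuous in $w$, so they all have the same trace $\tau_0$. Since $A_V-\epsilon\leq A_{V+W}\leq A_V+\epsilon$, we get
\begin{align*}
\mu_z((-\infty,E-2\epsilon])\leq\tau_0\leq\mu_{z'}((-\infty,E+2\epsilon]),
\end{align*}
contradicting \eqref{gain}. So $(E-\epsilon,E+\epsilon)\subset\Sigma(H_{V+W})$. Covering $K$ by finitely many such intervals gives the constant $c$.

\smallskip
\emph{Step 2. Reduction to an interval.} The quantities $\mu_z((-\infty,E))$ and $\mu_z((-\infty,E])$ are, up to normalization, sums of $(d-1)$-dimensional volumes of sets depending semialgebraically on $(z,E)$. Such volumes are polynomials in globally subanalytic functions and their logarithms \cite{CLR}. Hence $X_\gamma$ is definable in the structure $\R_{\mathrm{an},\exp}$, and every definable subset of $\R$ is a finite union of points and intervals \cite{DM}.

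It remains to exclude an open interval $I\subset X_\gamma$. On such an interval, the distribution functions of any $\mu_z$ and $\mu_{z'}$ agree except at atoms. So $\mu_z|_I$ does not depend on $z$. It equals the restriction of the density of states measure $\int\mu_z\,dz$, whose support is $\Sigma(H_V)\supset I$.

\smallskip
\emph{Step 3. The density is a period.} Consider the map
\begin{align*}
\Theta:\{(w,E)\in(\C^*)^d\times\C:P(w,E)\neq0\}\to\C^*\times\C,\qquad\Theta(w,E)=(w^\gamma,E).
\end{align*}
A morphism of complex algebraic varieties is a locally trivial topological fibration over a dense Zariski open set \cite[Corollaire 5.1]{Ve}. So $\Theta$ is such a fibration over $\{\Delta\neq0\}$, for some non-zero polynomial $\Delta(z,E)$.

With $z=w^\gamma$, write $\Omega=\frac{dz}{z}\wedge\omega$, where $\omega$ has constant coefficients in the forms $dw_j/w_j$. The form $(\partial_EP/P)\,\omega$ is holomorphic of top degree on each fiber of $\Theta$, hence closed there. By a \emph{period} we mean its integral over a $(d-1)$-dimensional homology class of the fiber, with complex coefficients. Classes can be transported along any path in $\{\Delta\neq0\}$. Locally this is done by translating a fixed compact cycle in $(\C^*)^d$. So the period of a transported class is holomorphic in $(z,E)$.

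For $z\in\T$ and $E\notin\R$, the function
\begin{align*}
\int\frac{d\mu_z(\lambda)}{E-\lambda}=\frac1Q\int_{C_z}\frac{\partial_EP}{P}\,dw
\end{align*}
is the period of a fixed multiple of $C_z$. Take a small bidisc in $\{\Delta\neq0\}$ centered at a point $(z_0,E_0)\in\T\times I$. The classes coming from $\operatorname{Im}E>0$ and from $\operatorname{Im}E<0$ both extend over the bidisc. By the Stieltjes inversion formula, $\mu_z$ has there a density $\varrho(z,E)$ proportional to the difference of their periods. Thus $\varrho$ is itself a period. By Step 2 and analyticity, $\varrho=\varrho(E)$ does not depend on $z$ and is not identically zero.

\smallskip
\emph{Step 4. Continuation to infinity.} Moving $E_0$ slightly, we may assume that $\varrho(E_0)>0$ and that the leading coefficient of $\Delta$ in $z$ does not vanish at $E_0$. Join $z_0$ to a large $R_0>0$ by a path in $\C^*$ avoiding the zeros of $\Delta(\cdot,E_0)$, and continue along $[R_0,\infty)$. Then $\Delta(\cdot,E)$ has no zeros on the whole path for $E$ near $E_0$. We obtain a transported class over $[R_0,\infty)\times I_0$, where $I_0$ is a small interval around $E_0$. Its period is still $\varrho(E)>0$.

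By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, this half-strip is a finite union of semialgebraic sets over each of which $\Theta$ is semialgebraically a product. One of these sets contains $[R_1,\infty)\times I_1$, for some $R_1$ and some compact interval $I_1$ of positive length. Represent our class in one fiber by a compact semialgebraic cycle, and spread it over $[R_1,\infty)\times I_1$ using the product structure. This gives a semialgebraic $(d+1)$-chain $\cC$ whose slices represent the transported class. Its support is proper over the half-strip, so it satisfies the hypotheses of Lemma \ref{finite}. But by Fubini's theorem,
\begin{align*}
\Big|\int_{\cC\cap\{z\leq R\}}\frac{\partial_EP}{P}\,dE\wedge\Omega\Big|=\log\frac{R}{R_1}\int_{I_1}\varrho(E)\,dE\longrightarrow\infty\qquad(R\to\infty).
\end{align*}
This contradiction shows that $X_\gamma$ is finite. \qed

\section{Examples with the maximal number of intervals}\label{exsec}

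Suppose that the values of $V$ on distinct classes modulo $\Gamma$ differ by at least $10d$. As noted in \cite{Kru}, such a potential has $Q$ disjoint bands, one within distance $2d$ of each value. The following nesting condition lets us split a band, by the mechanism of Kr\"uger's checkerboard example.

Fix $x\in\Z^d$, put $E=V(x)$, and decompose with respect to $\ell^2(x+\Gamma)$ and its orthogonal complement:
\begin{align*}
H_V-E=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad K_x=A-BC^{-1}B^* .
\end{align*}
Here $\|B\|\leq2d$ and $\|C^{-1}\|\leq1/(8d)$. The operator $K_x$ is a real symmetric convolution on $x+\Gamma$.

\begin{lemma}\label{nest}
Let $\chi:x+\Gamma\to\{\pm1\}$ anticommute with $K_x$. Suppose that $\|W\|_\infty=\delta$ and $W=\delta\chi$ on $x+\Gamma$. If $\delta>0$ is small, then $E\notin\Sigma(H_{V+W})$, and $\Sigma(H_{V+W})$ meets both $(E-3d,E)$ and $(E,E+3d)$.
\end{lemma}

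\begin{proof}
We have $(K_x+\delta\chi)^2=K_x^2+\delta^2\geq\delta^2$. The Schur complement of $H_{V+W}-E$ differs from $K_x+\delta\chi$ by at most $4d^2\delta/(8d(8d-\delta))<\delta$ in norm, so it is invertible. The symbol of $K_x$ is $P(w)/\det C(w)$, where $C(w)$ is the Floquet matrix of $C$. This symbol is not identically zero, and by anticommutation it takes both signs. So $P$ changes sign, and $E$ is interior to a band of $H_V$. This gives the last assertion.
\end{proof}

\subsection{Odd index}
If $Q$ is odd, the reflection $n\mapsto-n$ fixes only the class of $0$. So we may choose $V$ as above with $V(-n)=-V(n)$. The unitary map $u(n)\mapsto(-1)^{|n|}u(-n)$ anticommutes with $H_V$ and preserves $\ell^2(\Gamma)$, so it anticommutes with $K_0$. Being a symmetric convolution, $K_0$ commutes with the reflection. Hence Lemma \ref{nest} applies with $\chi(n)=(-1)^{|n|}$. The potential $W=\delta\chi1_\Gamma$ is periodic with respect to every even $\Lambda\subset\Gamma$, and $\Sigma(H_{V+W})$ has at least $Q+1$ intervals.

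\subsection{Period $(2,2)$}
Let $\Gamma=2\Z^2$, $\beta\geq20$, and
\begin{align*}
V(0,0)=0,\qquad V(1,0)=\beta,\qquad V(0,1)=-\beta,\qquad V(1,1)=2\beta .
\end{align*}
Then $M(V)=\{0,\beta\}$, while the mean of $V$ is $\beta/2$. Take $x=(0,0)$ and $v=\beta$, or $x=(1,0)$ and $v=-\beta$. In both cases $V-V(x)$ equals $v$ at the horizontal neighbors of $x$ and $-v$ at the vertical ones. Let $u$ equal $1$ at $x$, $-1/v$ at $x\pm b_1$, $1/v$ at $x\pm b_2$, and $0$ elsewhere. Then $(H_V-V(x))u$ equals $-1/v$ at $x\pm2b_1$, $1/v$ at $x\pm2b_2$, and $0$ elsewhere. Therefore
\begin{align*}
K_x=v^{-1}\big(S_2^2+S_2^{-2}-S_1^2-S_1^{-2}\big).
\end{align*}
This operator anticommutes with $\chi(x+2n)=(-1)^{|n|}$. Let $W=\delta\chi$ on each of these two classes and $W=0$ on the other two. Then $W$ has period $(4,4)$, and Lemma \ref{nest} splits the bands around both $0$ and $\beta$. For all small $\delta>0$, the spectrum of $H_{V+W}$ has exactly $Q+m=6$ intervals.

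\appendix
\section{}

\subsection*{Proof of Lemma \ref{isolate}}
At two independent uniformly distributed points of $B$, the values of $\Phi$ differ with probability at least $\epsilon$. Pass from one point to the other by changing one coordinate at a time. For some $l$, resampling $w_l$ changes $\Phi$ with probability at least $\epsilon/d$. Consider the segments of $B$ in the direction $l$, and call a segment \emph{good} if $\Phi$ differs from each constant on at least the fraction $\epsilon/(4d)$ of it. Then the proportion of good segments is at least $\epsilon/(2d)$.

By \eqref{sublevel} in the other $d-1$ variables, on at least half of the good segments $f$ does not vanish identically and $|R_{il}|\geq c(\epsilon/q)^\kappa$ for all $i$. Fix such a segment. At the zeros of $f$ on it, $|g_i|\geq c|R_{il}|$. So no $g_i$ vanishes within distance $\delta=c(\epsilon/q)^\kappa$ of these zeros.

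The zeros of $f$ cut the segment into a bounded number of intervals, and $\Phi$ is constant on each. Call an interval \emph{short} if its length is less than $\delta$, and \emph{long} otherwise. After adjusting $c$ and $\kappa$, the short intervals occupy less than the fraction $\epsilon/(4d)$ of the segment. Hence there are two long intervals with different values of $\Phi$ and with only short intervals between them. The function $\Psi$ is constant from the last piece of length $\delta$ of the first interval through the first such piece of the second. Thus $\Phi+\Psi$ takes two different values on intervals of length $\delta$. Integrating over the segments completes the proof. \qed

\subsection*{Proof of Lemma \ref{finite}}
The function $\partial_EP/P$ is the sum of $(E-\lambda)^{-1}$ over the eigenvalues $\lambda$ of $H_\Gamma(w)$. It is therefore enough to prove that $|E-\lambda|^{-1}|dE\wedge\Omega|$ has finite integral over the semialgebraic set
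\begin{align*}
\widetilde\cC=\{(w,E,\lambda):(w,E)\in\cC,\ P(w,\lambda)=0\},
\end{align*}
which also has dimension at most $d+1$. Since $(w,\lambda)$ lies on a complex variety of dimension $d$, the form $d\lambda\wedge\Omega$ vanishes on $\widetilde\cC$. Since $H_\Gamma(w)-V$ is normal, at every point there is $\rho\in G$ with $|\lambda-h(\rho w)|\leq\|V\|_\infty$.

Cover $\widetilde\cC$ by pieces on which $\rho$ is fixed and
\begin{align*}
2^{k_j}\leq|w_j|<2^{k_j+1},\qquad 2^l\leq|E-\lambda|<2^{l+1},
\end{align*}
and put $k=\max_j|k_j|$. A continuous semialgebraic function on a closed semialgebraic set grows at most polynomially \cite[Proposition 2.6.2]{BCR}. Using the coordinates $(w_j,w_j^{-1},E)$, we get $1/|P|\leq C2^{Ck}$ on $\cC$. All eigenvalues are $O(2^k)$, so $|l|\leq C(1+k)$ on non-empty pieces. There are thus $O((1+k)^d)$ non-empty pieces with a given $k$.

Suppose that $y_0,\dots,y_d$ are taken from a fixed finite list of Laurent polynomials in $(w,E,\lambda)$, and that $|y_i|\leq r_i$ on a piece. Then the integral of $|dy_0\wedge\dots\wedge dy_d|$ over the piece is at most $Cr_0\cdots r_d$. To see this, expand into real and imaginary parts and apply the area formula to each resulting map to $\R^{d+1}$. The pieces belong to finitely many semialgebraic families, so the finite fibers of these maps have uniformly bounded cardinality.

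Taking $(y_0,\dots,y_d)=(E,w_1,\dots,w_d)$ shows that a piece contributes at most $C2^{-l}$. This is at most $C2^{-k/2}$ if $l\geq k/2$ or $k\leq2$. Otherwise $|h(\rho w)|\leq C2^{k/2}$ on the piece. Say $|k_1|=k$. Then
\begin{align*}
dE\wedge\Omega=d(E-\lambda)\wedge\frac{d\,h(\rho w)}{\rho_1w_1-(\rho_1w_1)^{-1}}\wedge\frac{dw_2}{w_2}\wedge\dots\wedge\frac{dw_d}{w_d},
\end{align*}
and $|\rho_1w_1-(\rho_1w_1)^{-1}|\geq c2^k$. Taking $(y_0,\dots,y_d)=(E-\lambda,h(\rho w),w_2,\dots,w_d)$ again bounds the contribution by $C2^{-k/2}$. Since $\sum_k(1+k)^d2^{-k/2}<\infty$, the lemma follows. \qed

\end{document}
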